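\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ann}{\operatorname{Ann}}
\renewcommand{\bar}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
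\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Congruence relations with arbitrary multiplier]{Congruence relations with arbitrary multiplier for $r$-colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be odd and let $p_r(n)$ count the $r$-colored partitions of $n$. Dicks proved relations $p_r(\ell Q^3n+\beta_0)\equiv c\cdot p_r(\ell Qn+\beta_1)\pmod\ell$ for primes $\ell>r+4$ and infinitely many primes $Q\equiv1\pmod\ell$, under a hypothesis called compatibility. We prove such relations modulo every integer $M$ which avoids an explicit finite set of primes depending on $r$, for every multiplier $c$, and with $Q$ in any prescribed reduced residue class. For the ordinary partition function, every $M$ prime to $6$ is allowed. We also replace compatibility by a condition which is necessary and sufficient, and we show that Dicks' theorem becomes false if its hypothesis is simply deleted. The proofs use overconvergent modular functions and modular Galois representations.
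\end{abstract}

\maketitle

\section{Introduction}
An \emph{$r$-colored partition} of $n$ is a partition of $n$ in which every part carries one of $r$ colors. Their number $p_r(n)$ is given by
\[
\sum_{n=0}^\infty p_r(n)q^n=\prod_{n=1}^\infty(1-q^n)^{-r},
\]
and we put $p_r(n)=0$ for $n\notin\Z_{\ge0}$. Thus $p_1(n)$ is the partition function $p(n)$. Throughout, $r$ is an odd positive integer, and $\ell\ge5$ and $Q$ are primes.

Ramanujan discovered that $p\pf{\ell n+1}{24}\equiv0\pmod\ell$ for $\ell=5,7,11$. Ono \cite{Ono} found congruences $p(\ell Q^4n+\beta)\equiv0\pmod\ell$ for every $\ell$; see \cite{Ahl} for composite moduli and \cite{CMP} for $p_r(n)$. For $13\le\ell\le31$, Atkin \cite{Atkin} had earlier found primes $Q$ and signs $\epsilon$ with
\begin{equation}\label{typeI}
p\pf{\ell Q^2n+1}{24}\equiv0\pmod\ell\quad\text{if }\pf nQ=\epsilon .
\end{equation}
These \emph{type I} congruences need only $Q^3$ in place of $Q^4$. Ahlgren, Allen, and Tang \cite{AAT} showed that they exist for every $\ell$.

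Dicks \cite{Dicks} turned \eqref{typeI} into a relation between two values of $p_r(n)$. Set $N_r=2$ and $\chi^{(r)}=\pf{-4}\bullet$ if $3\mid r$, set $N_r=6$ and $\chi^{(r)}=\pf{12}\bullet$ if $3\nmid r$, and put
\[
\epsilon_Q:=\chi^{(r)}(Q)\pf{12}Q\pf{-1}Q^{\frac{r+1}2}.
\]
He assumes that $r<\ell-4$ and that $r$ and $\ell$ are \emph{compatible}. This means that for every newform of weight $\ell-r-2$, level $N_r$, and certain Atkin--Lehner signs, the mod $\ell$ Galois representation is \emph{large}, i.e. its image contains a conjugate of $\SL_2(\F_\ell)$. For each $\alpha\not\equiv-2\pmod\ell$ he then finds \cite[Thms. 1.1, 1.2]{Dicks} a positive density set of primes $Q\equiv1\pmod\ell$ with
\begin{equation}\label{dicks}
p_r\pf{\ell Q^2n+r}{24}\equiv(\alpha-1)\chi^{(r)}(Q)\,p_r\pf{\ell n+r}{24}\pmod\ell\quad\text{if }\pf{\ell n}Q=\epsilon_Q .
\end{equation}
Compatibility holds if $\ell>5r+19$ and $2^{r+2}\not\equiv2^{\pm1}\pmod\ell$.

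Ahlgren, Andersen, and Dicks \cite{AAD} and Dicks \cite{Dicks2} have since proved analogues of \eqref{typeI} modulo $\ell^m$ for cusp forms with the eta multiplier, with $Q\equiv1$ or $-2\pmod{\ell^m}$. For $Q\equiv1$ they again assume that a whole space of newforms has large images, and they verify this only in weight at most $\ell+1$. Relations with particular multipliers also enter Choi's proof \cite{Choi} of Newman's conjecture for moduli prime to $6$.

We study the general relation
\begin{equation}\label{rel}
p_r\pf{LQ^2n+r}{24}\equiv c\cdot p_r\pf{Ln+r}{24}\pmod M\quad\text{if }\pf nQ=\epsilon .
\end{equation}
Let $s_2=-\pf8r$ if $3\mid r$, and let $s_2=\pf8r$ and $s_3=\pf{12}r$ if $3\nmid r$. For $e=0,1$ define
\[
D_{r,e}:=\gcd_{p\mid N_r}\left(\big(p^{\frac{r+1}2+e}-s_p\big)\big(p^{\frac{r+3}2+e}-s_p\big)\right),
\]
where $p$ runs over primes. We call $\ell\ge5$ \emph{admissible} for $r$ if
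\begin{itemize}
\item[(A1)] $\ell\nmid D_{r,0}D_{r,1}$;
\item[(A2)] $\ell-1\nmid r+5$;
\item[(A3)] either $\ell\not\equiv\pm1\pmod{4N_r}$, or $\frac{\ell-1}2$ divides none of $r+2,\dots,r+5$.
\end{itemize}
For each $r$, all but finitely many primes are admissible. For $r=1,3,5$ the inadmissible primes $\ell\ge5$ form the sets $\{7\}$, $\{5,7,17\}$, $\{11\}$, respectively.

\begin{theorem}\label{main}
Let $M$ be a positive integer whose prime factors are admissible for $r$, and let $L=M\prod_{\ell\mid M}\ell^{\lfloor\log_\ell r\rfloor}$. Let $c\in\Z$ and $\epsilon\in\{\pm1\}$. Then every reduced residue class, to any modulus, contains a positive density set of primes $Q$ for which \eqref{rel} holds.
\end{theorem}
We have $L=M$ when all prime factors of $M$ exceed $r$. Fixing $n$ modulo $24Q$ gives
\[
p_r(LQ^3n+\beta_0)\equiv c\cdot p_r(LQn+\beta_1)\pmod M .
\]
For $r=1$ the prime $7$ can be included.

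\begin{theorem}\label{ordinary}
Let $M$ be a positive integer prime to $6$, let $c\in\Z$, and let $\epsilon\in\{\pm1\}$. Then every reduced residue class contains a positive density set of primes $Q$ for which
\[
p\pf{MQ^2n+1}{24}\equiv c\cdot p\pf{Mn+1}{24}\pmod M\quad\text{if }\pf nQ=\epsilon .
\]
\end{theorem}

\begin{remark}
Density means natural density. Modulo powers of $5$ and $11$ both sides vanish, by the congruences of Ramanujan, Watson, and Atkin. For $M=\ell\ge13$ there is no Ramanujan congruence \cite{AB}.
\end{remark}

One would like to have \eqref{dicks} with no hypothesis. The next theorem says exactly what is needed. In Section 3 we attach to the values $p_r\pf{\ell^jn+r}{24}$ modulo $\ell^m$ a finite set $\Sigma_{j,m}$ of mod $\ell$ Galois representations, namely those which occur in the Hecke module generated by their generating function.

\begin{theorem}\label{criterion}
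Let $j,m\ge1$ and suppose that $\ell^j>r$. The following are equivalent.
\begin{enumerate}
\item For at least one prime $Q\equiv1\pmod\ell$ we have
\[
p_r\pf{\ell^jQ^2n+r}{24}\equiv0\pmod{\ell^m}\quad\text{if }\pf{\ell^jn}Q=\epsilon_Q .
\]
\item Every member of $\Sigma_{j,m}$ is large.
\item For all $c\in\Z$ and $\epsilon\in\{\pm1\}$, every reduced residue class consisting of squares modulo $\ell$ contains a positive density set of primes $Q$ for which \eqref{rel} holds with $L=\ell^j$ and $M=\ell^m$.
\end{enumerate}
\end{theorem}

So a single congruence as in (1) forces relations with every multiplier. Compatibility implies (2) for $j=m=1$. Hence Theorem~\ref{criterion} contains \eqref{dicks}, and supplies the missing case $\alpha\equiv-2$. In the range considered in \cite{Dicks} we can say more.

\begin{theorem}\label{range}
Suppose that $r<\ell-4$ and $j=m=1$.
\begin{enumerate}
\item The conditions of Theorem~\ref{criterion} can fail only if $\ell\mid D_{r,0}$, or if $\ell=2r+5$ and the order of $2$ modulo $\ell$ divides the class number of $\Q(\sqrt{-\ell})$.
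\item They fail for $(r,\ell)=(27,43)$. For this pair, \eqref{dicks} with $\alpha=1$ holds for no prime $Q\equiv1\pmod\ell$.
\item For every pair $(r,\ell)$, there is a positive density set of primes $Q$ for which \eqref{rel} holds with $L=M=\ell$, $c=0$, and some $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\ell\mid D_{r,0}$, then $2^{r+2}\equiv2^{\pm1}\pmod\ell$. For $r\le25$, part (1) leaves only the pairs $(15,257)$ and $(21,89)$. We have not computed $\Sigma_{1,1}$ for these, and we have no closed formula which decides such pairs in general.
\end{remark}

Section 2 collects background. In Section 3 we show that $\Sigma_{j,m}$ comes from forms of small weight once $\ell^{j-m+1}>r$, although the generating function modulo $\ell^m$ may have very large weight. Section 4 classifies the representations which can occur. Section 5 determines the joint $\ell$-adic image of the large ones. Theorems \ref{main}--\ref{criterion} are proved in Section 6, and Theorem~\ref{range} in Section 7.

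\section{Background}
Put $e(x)=e^{2\pi ix}$ and $q=e(z)$. Let $\eta=q^{1/24}\prod(1-q^n)$, with multiplier $\nu$. We write $M^!_w(\nu^b)$ and $S_w(\nu^b)$ for the $\Z_\ell$-spans of the weakly holomorphic forms and of the cusp forms on $\SL_2(\Z)$ with weight $w$, multiplier $\nu^b$, and integer coefficients. They vanish unless $2w\equiv b\pmod4$. We write $M_w$ for the corresponding module of holomorphic forms with trivial multiplier.

The module $M^!_w(\nu^b)=\eta^bM^!_{w-b/2}(1)$ has a basis of forms with leading coefficient $1$ and distinct orders at $\infty$. Therefore:
\begin{equation}\label{basis}
\parbox{0.85\textwidth}{if the coefficients of $f\in M^!_w(\nu^b)$ of nonpositive index vanish modulo $\ell^m$, then $f$ is congruent modulo $\ell^m$ to an element of $S_w(\nu^b)$.}
\end{equation}

For $f=\sum a(n)q^{n/24}$ set $f|U=\sum a(\ell n)q^{n/24}$, and let $v(f)$ be the least $\ell$-adic valuation of a coefficient. For odd $b$ and $Q\ge5$, the Hecke operator $T_{Q^2}$ preserves $M^!_{\lambda+1/2}(\nu^b)$ and $S_{\lambda+1/2}(\nu^b)$. It replaces $a(n)$ by
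\begin{equation}\label{hecke}
a(Q^2n)+\pf{-1}Q^\lambda\pf{12n}QQ^{\lambda-1}a(n)+Q^{2\lambda-1}a(n/Q^2).
\end{equation}
Let $\lambda\ge2$ and $j\ge0$. By \cite{Yang} (see also \cite[Thms. 1.1, 1.2]{AAD}), the Shimura lifts give a jointly injective family of maps from $S_{\lambda+1/2}(\nu^{-r\ell^j})$ to the span of the newforms $g=\sum a_g(n)q^n$ of weight $2\lambda$ on $\Gamma_0(N_r)$ with
\begin{equation}\label{signs}
a_g(p)=s_p\pf p\ell^jp^{\lambda-1}\qquad(p\mid N_r).
\end{equation}
These maps carry $\chi^{(r)}(Q)T_{Q^2}$ to $T_Q$.

Fix an embedding $\bar\Q\hookrightarrow\bar\Q_\ell$. Let $\chi$ and $\omega$ be the $\ell$-adic and mod $\ell$ cyclotomic characters of $G_\Q=\Gal(\bar\Q/\Q)$, and let $\xi$ be the quadratic character of conductor $\ell$. Let $\omega_2$ be a fundamental character of level $2$ of the inertia group $I_\ell$, so that $\omega_2^{\ell+1}=\omega$. A bar over a representation denotes its semisimplified reduction.

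\begin{theorem}\label{galois}
To a newform $g$ of weight $k$ on $\Gamma_0(N_r)$ is attached a continuous representation $\rho_g:G_\Q\to\GL_2(\bar\Q_\ell)$ with the following properties.
\begin{enumerate}
\item Its determinant is $\chi^{k-1}$. At $Q\nmid N_r\ell$ it is unramified, and $\tr\rho_g(\Frob_Q)=a_g(Q)$.
\item At $p\mid N_r$, inertia acts unipotently and each Frobenius element has eigenvalues $a_g(p)$ and $pa_g(p)$.
\item If $k\le\ell+1$, the semisimplification of $\bar\rho_g|_{I_\ell}$ is $1\oplus\omega^{k-1}$ or $\omega_2^{k-1}\oplus\omega_2^{\ell(k-1)}$. If $\ell+3\le k\le2\ell$, it is one of these two, or $\omega\oplus\omega^{k-2}$, or $\omega_2^{k-\ell}\oplus\omega_2^{\ell(k-\ell)}$.
\end{enumerate}
\end{theorem}
See \cite[Thm. 2.1]{AAT} for all but the last sentence. That sentence is due to Deligne when $a_g(\ell)$ is a unit, and is \cite[Thm. 3.2.1(3)]{Berger} otherwise.

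\begin{definition}
A continuous representation $\rho:G_\Q\to\GL_2(\bar\Q_\ell)$ has \emph{type $r$} if $\det\rho=\chi$, if $\rho$ is unramified outside $N_r\ell$, and if at each $p\mid N_r$ inertia acts unipotently and Frobenius elements have eigenvalues $s_p$ and $ps_p$.
\end{definition}
If $g$ has weight $2\lambda$ and satisfies \eqref{signs}, then $\rho_g\otimes\chi^{1-\lambda}\xi^j$ has type $r$.

Next we normalize the Hecke operators so that they do not depend on the weight. Let $\T$ be the polynomial ring over $\Z_\ell$ in variables $t_Q$, $Q\nmid6\ell$. Put $\gamma_Q=\chi^{(r)}(Q)Q^{-(r+3)/2}$. We let $t_Q$ act on series \emph{in degree $j$} by replacing $a(n)$ with
\begin{equation}\label{tQ}
\gamma_Q^{-1}a(Q^2n)+\epsilon_Q\pf{\ell^jn}Qa(n)+Q\gamma_Q\,a(n/Q^2).
\end{equation}
This depends only on the parity of $j$, and $U$ carries the action in degree $j$ to the action in degree $j+1$. Suppose that
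\begin{equation}\label{weight}
\lambda\equiv-\frac{r+1}2+\frac{j\,\varphi(\ell^m)}2\pmod{\varphi(\ell^m)},
\end{equation}
where $\varphi$ is Euler's function. By \eqref{hecke} and quadratic reciprocity, we then have in weight $\lambda+\frac12$ and degree $j$
\begin{equation}\label{compare}
t_Q\equiv\chi^{(r)}(Q)\pf Q\ell^jQ^{1-\lambda}\,T_{Q^2}\pmod{\ell^m}.
\end{equation}

For a $\T$-module $X$, let $\Sigma(X)$ be the set of classes of continuous semisimple $\bar\rho:G_\Q\to\GL_2(\bar\F_\ell)$, unramified outside $6\ell$ and of determinant $\omega$, for which the homomorphism $t_Q\mapsto\tr\bar\rho(\Frob_Q)$ vanishes on $\Ann X$. This set is stable under $\Gal(\bar\F_\ell/\F_\ell)$.

\begin{lemma}\label{transfer}
Let $\lambda\ge2$ satisfy \eqref{weight}, and let $X$ be a $\T$-submodule of the reduction of $S_{\lambda+1/2}(\nu^{-r\ell^j})$ modulo $\ell^m$. There are an integer $m'$ and a finite set $\cR$ of representations $\rho_g\otimes\chi^{1-\lambda}\xi^j$, with $g$ as in \eqref{signs}, such that:
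\begin{enumerate}
\item $\Sigma(X)=\{\bar\rho:\rho\in\cR\}$. In particular each member of $\Sigma(X)$ has the form $\bar\rho_g\otimes\omega^{(r+3)/2}$.
\item If $\alpha\in\Z_\ell$, $Q\nmid6\ell$, and $\tr\rho(\Frob_Q)\equiv\alpha\pmod{\ell^{m'}}$ for all $\rho\in\cR$, then $t_Q-\alpha$ kills $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map $\T$ to $\prod_g\bar\Z_\ell$ by sending $t_Q$ to the traces of $\Frob_Q$ in all of the representations $\rho_g\otimes\chi^{1-\lambda}\xi^j$. The image is finite and free over $\Z_\ell$, so it is a product of local rings. By the Shimura lifts and \eqref{compare}, $\T$ acts on $X$ through this image, and so through the product $\T'$ of those local factors which do not kill $X$.

Let $\cR$ correspond to the $g$ whose homomorphism factors through $\T'$. The set of all $g$ is Galois stable, so $\cR$ accounts for every $\Z_\ell$-algebra homomorphism $\T'\to\bar\Z_\ell$. A homomorphism $\T\to\bar\F_\ell$ vanishes on $\Ann X$ exactly when it factors through $\T'$, and then it lifts to $\bar\Z_\ell$. This proves (1). Part (2) holds because $\T'$ embeds in $\prod_\cR\bar\Z_\ell$ and $\ell^m\T'$ is open in $\T'$.
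\end{proof}

Finally, let $E=E_{\ell-1}\equiv1\pmod\ell$ be the normalized Eisenstein series of weight $\ell-1$. The power $E^x$ is defined for $x\in\Z_\ell$, and $E^x\equiv1\pmod{\ell^n}$ if $\ell^n\mid x$.

\begin{lemma}[Katz]\label{katz}
If $x\in M_{d(\ell-1)}$, then $(xE^{-d})|U=\sum_{s\ge0}x_sE^{-s}$ with $x_s\in M_{s(\ell-1)}$ and
\[
v(x_s)\ge v(x)+\frac{\ell s-d}{\ell+1}-1 .
\]
\end{lemma}
\begin{proof}
Fix complements to $EM_{(s-1)(\ell-1)}$ in $M_{s(\ell-1)}$. An $\ell$-adic modular function with integral coefficients has a unique expansion $\sum x_sE^{-s}$ with $x_s\to0$ in these complements \cite[\S\S2.6, 2.7]{Katz}. Allowing finite extensions of $\Z_\ell$ as coefficients, call the function $\theta$-integral if $v(x_s)-\theta s$ is nonnegative and tends to infinity. By \cite[Lemma 3.11.4]{Katz}, if $f$ is $\theta$-integral for a rational $0<\theta<\frac1{\ell+1}$, then $\ell f|U$ is $\ell\theta$-integral. Apply this to $f=\ell^{\theta d-v(x)}xE^{-d}$ and let $\theta\to\frac1{\ell+1}$.
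\end{proof}

\section{The series $F_j$}
Define
\[
F_j:=\eta^{-r}|U^j=\sum p_r\pf{\ell^jn+r}{24}q^{n/24},
\]
with $\T$ acting in degree $j$. Let $\Sigma_{j,m}:=\Sigma(X)$, where $X$ is the $\T$-module generated by $F_j$ modulo $\ell^m$. If $\ell^j>r$, then only positive exponents occur in $F_j$.

Let $\lambda_j$ be the integer with $3\le\lambda_j\le\ell+1$ and $\lambda_j\equiv-\frac{r+1}2+j\frac{\ell-1}2\pmod{\ell-1}$. Let $W_j$ be the reduction of $S_{\lambda_j+1/2}(\nu^{-r\ell^j})$ modulo $\ell$. This is a $\T$-module in degree $j$, and it depends only on the parity of $j$.

\begin{proposition}\label{control}
\begin{enumerate}
\item If $\ell^j>r$, then $F_j$ is congruent modulo $\ell^m$ to an element of $S_{\lambda+1/2}(\nu^{-r\ell^j})$ for some $\lambda\ge2$ satisfying \eqref{weight}.
\item If $\ell^{j-m+1}>r$, then $\Sigma_{j,m}\subseteq\Sigma(W_0)\cup\Sigma(W_1)$.
\end{enumerate}
\end{proposition}

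The idea that iterating $U$ drives these series into a module of small rank is due to Folsom, Kent, and Ono \cite{FKO}; see \cite{BLMT} for $p_r(n)$. To obtain the exponent in (2), we must gain one power of $\ell$ from each application of $U$. This takes two lemmas.

\begin{lemma}\label{etaV}
For each integer $b\ge1$ there are $y_e\in M_{e(\ell-1)}$ with $v(y_e)\ge e/2$ and
\[
\eta^b(\ell z)=\eta^{b\ell}E^{-b/2}\sum_{e\ge0}y_eE^{-e}.
\]
\end{lemma}
\begin{proof}
Let $J$ be the set of sums $\sum y_eE^{-e}$ with $y_e\in M_{e(\ell-1)}$ and $v(y_e)\ge\max(1,e/2)$. It is a compact $\Z_\ell$-module which is closed under products. By the binomial series, $1+J$ is a group stable under powers with exponent in $\Z_\ell$.

The form $A=\eta^{2\ell}(z)/\eta^2(\ell z)\equiv1\pmod\ell$ has weight $\ell-1$ on $\Gamma_0(\ell)$. Its other $\ell$ conjugates under $\SL_2(\Z)$ are the translates of $\pm\ell\,\eta^{2\ell}(z)/\eta^2(z/\ell)$. So the elementary symmetric functions $\sigma_e\in M_{e(\ell-1)}$ of the $\ell+1$ conjugates satisfy $\sigma_1\equiv E\pmod\ell$ and $v(\sigma_e)\ge e-1$. The series $Z=A/E$ is a fixed point of
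\[
Z\longmapsto\sigma_1E^{-1}+\sum_{e=2}^{\ell+1}(-1)^{e-1}\sigma_eE^{-e}Z^{1-e}.
\]
This map is a contraction of $1+\ell\Z_\ell[[q]]$ and preserves $1+J$. Hence $Z\in1+J$. Now use $\eta^b(\ell z)=\eta^{b\ell}E^{-b/2}Z^{-b/2}$.
\end{proof}

A \emph{term of degree $j$ and size $w$} is a series $fE^{-i}$ with
\[
i\in\tfrac j2+\Z,\qquad w=-\tfrac r2+i(\ell-1),\qquad f\in M^!_w(\nu^{-r\ell^j}).
\]
Replacing $f$ by $fE$ shows that such a series is also a term of size $w+\ell-1$. Put $\mu=(\ell^2-1)/\ell$. For real $C$, let $\cL_j(C)$ be the $\Z_\ell$-module of series which, for every $n$, are congruent modulo $\ell^n$ to a finite sum $\sum_{t\ge0}\ell^tH_t$, where $H_t$ is a term of degree $j$ and size at most $C+t\mu$. If such a sum vanishes modulo $\ell$, then $H_0/\ell$ is again a term. Therefore
\begin{equation}\label{divide}
H\in\cL_j(C),\quad H\equiv0\pmod\ell\quad\Longrightarrow\quad H/\ell\in\cL_j(C+\mu).
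\end{equation}

\begin{lemma}\label{contract}
The operator $U$ maps $\cL_j(C)$ into $\cL_{j+1}(C/\ell+\mu)$.
\end{lemma}
\begin{proof}
It is enough to show that $H|U\in\cL_{j+1}(w/\ell+\mu)$ for a single term $H=fE^{-i}$ of size $w$. Fix $n$. Choose a large positive integer $b$ with
\[
b\equiv r\pmod{\ell^n},\qquad b\equiv r\ell^{j+1}\pmod{24(\ell-1)}.
\]
Then $\kappa:=\frac{b-r}{2(\ell-1)}$ lies in $\frac{j+1}2+\Z$ and in $\ell^n\Z_\ell$. Since $b$ is odd, $d:=i+\frac b2+\kappa$ is an integer. We have $d(\ell-1)=w+\frac{b\ell}2$ and $f\eta^{b\ell}\in M_{d(\ell-1)}$. By Lemma~\ref{etaV},
\[
H\cdot\eta^b(\ell z)\equiv\sum_ef\eta^{b\ell}y_eE^{-d-e}\pmod{\ell^n}.
\]
Apply $U$. Since $v(y_e)\ge e/(\ell+1)$, Lemma~\ref{katz} gives
\[
(H|U)\,\eta^b\equiv\sum_sx_sE^{-s}\pmod{\ell^n},\qquad x_s\in M_{s(\ell-1)},\quad v(x_s)\ge\frac{\ell s-d}{\ell+1}-1.
\]
So $H|U\equiv\sum_s(x_s\eta^{-b})E^{-(s-\kappa)}\pmod{\ell^n}$. If $v(x_s)=t$, then the summand of index $s$ is $\ell^t$ times a term of degree $j+1$ and size $w'=s(\ell-1)-\frac b2$. From $\ell s\le d+(t+1)(\ell+1)$ we get
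\[
\ell w'\le d(\ell-1)+(t+1)(\ell^2-1)-\tfrac{b\ell}2=w+(t+1)\ell\mu .
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
Let $C=\ell+2+\frac1\ell$. Then $(C+\mu)/\ell+\mu=C$, so
\begin{equation}\label{fixed}
\cL_j(C+\mu)|U\subseteq\cL_{j+1}(C).
\end{equation}
In degree $0$, the operator $t_Q$ is a multiple of $T_{Q^2}$ in weight $-r/2$. Hence for each $T\in\T$ we have $\eta^{-r}|T\in M^!_{-r/2}(\nu^{-r})\subseteq\cL_0(C)$, and so
\begin{equation}\label{start}
F_j|T\in\cL_j(C)\qquad(j\ge0,\ T\in\T).
\end{equation}

In particular, $F_j$ is congruent modulo $\ell^m$ to a single term $fE^{-i}$. We may increase $i$ so that it is large and $\ell^m\mid2i$. Then $F_j\equiv f\pmod{\ell^m}$, and (1) follows from \eqref{basis}.

For (2), put $j_0=j-m+1$ and $\mathfrak a=\Ann W_0\cap\Ann W_1$. We show by induction on $s\ge0$ that
\begin{equation}\label{induct}
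F_{j_0+s}|T\in\ell^s\cL_{j_0+s}(C)\qquad\text{for all }T\in\mathfrak a^s .
\end{equation}
The case $s=0$ is \eqref{start}. Assume \eqref{induct}, and let $T\in\mathfrak a^s$ and $T'\in\mathfrak a$. The series $H=\ell^{-s}F_{j_0+s}|T$ has only positive exponents. It is congruent modulo $\ell$ to a term of size at most $C$. Sizes lie in $\frac12+\Z$, so this size is at most $\ell+\frac32$. By \eqref{basis}, the reduction of $H$ lies in $W_{j_0+s}$. Hence
\begin{equation}\label{kill}
H|T'\equiv0\pmod\ell .
\end{equation}
Since $TT'\in\mathfrak a^s$, we also have $H|T'\in\cL_{j_0+s}(C)$. By \eqref{divide} and \eqref{fixed}, $\ell^{-1}H|T'|U\in\cL_{j_0+s+1}(C)$. This completes the induction.

For $s=m-1$, \eqref{kill} says that $\mathfrak a^m$ kills $F_j$ modulo $\ell^m$. A prime ideal containing $\mathfrak a^m$ contains $\Ann W_0$ or $\Ann W_1$, and (2) follows.
\end{proof}

\section{Admissibility}
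We first list the possible images, with no restriction on the weight.

\begin{proposition}\label{images}
Suppose that $\rho$ has type $r$ and that $\bar\rho$ is not large. Then one of the following holds.
\begin{enumerate}
\item (Reducible case.) $\bar\rho\cong\omega^a\oplus\omega^{1-a}$ for some $a$.
\item (Dihedral case.) $\ell\equiv3\pmod4$ and $\bar\rho\cong\omega^{(\ell+1)/4}\otimes\operatorname{Ind}_K^\Q\psi$, where $K=\Q(\sqrt{-\ell})$ and $\psi$ is a class group character of odd order. The order of $2$ modulo $\ell$ divides the class number of $K$.
\end{enumerate}
In both cases $\bar\rho(\ker\omega)$ has odd order.
\end{proposition}
\begin{proof}
A character $G_\Q\to\bar\F_\ell^{\times}$ which is unramified outside $\ell$ is a power of $\omega$. Since inertia away from $\ell$ is unipotent, a reducible $\bar\rho$ is as in (1).

Let $\bar\rho$ be irreducible. By Dickson's theorem \cite[Thm. 2.47(b)]{DDT}, its projective image $P$ has order prime to $\ell$ and is dihedral, $A_4$, $S_4$, or $A_5$. So $\bar\rho$ is unramified outside $\ell$ and tame at $\ell$. On $I_\ell$ it is $\omega^a\oplus\omega^{1-a}$, or $\omega_2^b\oplus\omega_2^{\ell b}$ with $b\equiv1\pmod{\ell-1}$. As $2a-1$ and $b$ are odd, the image of $I_\ell$ in $P$ is cyclic of even order. Also, the order of $\Frob_2$ in $P$ is the order of $2$ modulo $\ell$.

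If $P=A_4$, then its cubic quotient is unramified everywhere, which is impossible. If $P=S_4$, then $\ell\in\{5,7\}$, and the quotient $S_3$ gives a cubic field with discriminant dividing $\ell$. If $P=A_5$, then $\ell\in\{7,31\}$, and we get a quintic field of discriminant $\ell^2\le961$. Neither field exists, since the least absolute discriminants in degrees $3$ and $5$ are $23$ and $1609$ (see \cite{Hunter} for the latter).

So $P$ is dihedral, of order $2n$ say. Only one quadratic field $K$ is unramified outside $\ell$, so $n$ is odd. Thus $I_\ell$ and complex conjugation each map onto a group generated by a reflection. It follows that $K$ is imaginary, that $\ell\equiv3\pmod4$, and that $\bar\rho=\operatorname{Ind}_K^\Q\theta$ with $\theta/\theta'$ unramified of order $n$; here $\theta'$ is the conjugate of $\theta$. Write $\theta/\theta'=\psi^2$ with $\psi$ unramified of order $n$. Then $\theta/\psi$ is invariant under conjugation, so it is the restriction of a power of $\omega$. Its square is $\theta\theta'=\omega$. Since $\omega$ has odd order on $G_K$, we get $\theta/\psi=\omega^{(\ell+1)/4}$. Finally, $\Frob_2$ has trace $3s_2\ne0$. So it lies in $G_K$, and $\psi(\Frob_2)^2=2^{\pm1}$.
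\end{proof}

We call $\bar\rho$ and $\bar\rho\otimes\xi$ a \emph{twisted pair}. The two may be isomorphic, as they are in the dihedral case.

Let $k\equiv-r-1\pmod{\ell-1}$ with $4\le k\le\ell+1$. For $e\in\{0,1\}$, say that $\bar\rho$ has \emph{shape $e$} if the semisimplification of $\bar\rho\otimes\omega^{-(r+3)/2}$ on $I_\ell$ is
\begin{equation}\label{shape}
\omega^e\oplus\omega^{k-1-e}\qquad\text{or}\qquad\omega_2^{k-1}\otimes\big(\omega_2^{(\ell-1)e}\oplus\omega_2^{(\ell-1)(k-1-e)}\big).
\end{equation}
By Theorem~\ref{galois}(3), $\bar\rho_g\otimes\omega^{(r+3)/2}$ has shape $0$ if $g$ has weight $k$, and shape $0$ or $1$ if $g$ has weight $k+\ell-1$. The next lemma refines \cite[Lemmas 3.1, 3.2]{AAT}.

\begin{lemma}\label{shapes}
Let $\rho$ and $\rho'$ have type $r$, with reductions of shapes $e$ and $e'$.
\begin{enumerate}
\item If $\bar\rho$ is reducible, then $\bar\rho\cong\omega^{\frac{r+3}2+e}\oplus\omega^{-\frac{r+1}2-e}$ and $\ell\mid D_{r,e}$.
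\item If $\bar{\rho'}\cong\bar\rho\otimes\xi$, then $\ell\equiv\pm1\pmod{4N_r}$ and $k-1-e-e'=\frac{\ell\pm1}2$ (the two signs being independent).
\end{enumerate}
\end{lemma}
\begin{proof}
In the second alternative of \eqref{shape} the exponents of $\omega_2$ are odd, so those characters are not powers of $\omega$. This gives the form of $\bar\rho$ in (1). For each $p\mid N_r$, one of its two characters takes the value $s_p$ at $\Frob_p$. Hence $\ell\mid D_{r,e}$.

In (2), both traces at $\Frob_p$ equal $s_p(1+p)\ne0$. So $\pf p\ell=1$ for each $p\mid N_r$, which is the first assertion. The two representations fall under the same alternative of \eqref{shape}. Put $h=\ell-1$ for the first alternative and $h=\ell+1$ for the second. Then
\[
\{e',k-1-e'\}\equiv\{e+\tfrac h2,\ k-1-e+\tfrac h2\}\pmod h .
\]
Since $|e-e'|<\frac h2$, we have $k-1-e-e'\equiv\frac h2\pmod h$. The left side lies in $[1,\ell]$, so it equals $\frac h2$.
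\end{proof}

\begin{proposition}\label{admissible}
If $\ell$ is admissible for $r$ and $\ell^{j-m+1}>r$, then every member of $\Sigma_{j,m}$ is large, and $\Sigma_{j,m}$ contains no twisted pair. The same holds for $r=1$ and $\ell=7$ when $j\ge m$.
\end{proposition}
\begin{proof}
By Proposition~\ref{control} we may work with $\Sigma(W_0)\cup\Sigma(W_1)$. By (A2), neither $\lambda_0$ nor $\lambda_1$ equals $\ell+1$. Hence $\{2\lambda_0,2\lambda_1\}=\{k,k+\ell-1\}$. By Lemma~\ref{transfer}, every member is the reduction of a representation of type $r$ and has shape $0$ or $1$. By (A1) and Lemma~\ref{shapes}(1), none is reducible. A twisted pair would force $\ell\equiv\pm1\pmod{4N_r}$, with $\frac{\ell-1}2$ dividing $r+2+e+e'$ or $r+3+e+e'$. This contradicts (A3). In particular no member is dihedral, so all are large.

For $r=1$ and $\ell=7$ we have $\lambda_0=5$ and $\lambda_1=8$. So $W_0=0$, and $W_1$ is spanned by $\eta^{17}=\sum a(n)q^{n/24}$. From $\eta^{17}\equiv\eta^3(z)\eta^2(7z)$ and Jacobi's identity we get $a(25\cdot17)\equiv9(-2)+5(-1)\equiv5\pmod7$. By \eqref{tQ}, the only member $\bar\rho$ of $\Sigma(W_1)$ has
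\[
\tr\bar\rho(\Frob_5)\equiv-25\cdot5+1\equiv2\pmod7 .
\]
As $\pf57=-1$, we have $\bar\rho\not\cong\bar\rho\otimes\xi$. Since $\Frob_3$ has the eigenvalue $1$ and $3$ is a primitive root modulo $7$, a reducible $\bar\rho$ would be $1\oplus\omega$. That has trace $6$ at $\Frob_5$. So $\bar\rho$ is large.
\end{proof}

\section{The main technical result}
In \cite{AAT} and \cite{Dicks}, a Galois element is chosen modulo $\ell$ and then raised to an $\ell$-power. This yields only traces which are sums of roots of unity. To reach every trace we determine the whole image. Step 1 below is a Goursat argument like that of \cite[Prop. 3.8]{AAT}. For a single representation over a local ring, theorems of this kind go back to Boston \cite{Boston}; see also \cite{Man}. Here the Frobenius element at $2$ gives a direct proof for all $\ell\ge5$.

\begin{theorem}\label{technical}
Let $\rho_1,\dots,\rho_d$ have type $r$ and large reductions. After conjugation, $\rho=(\rho_i)$ takes values in $\GL_2(A)$, where $A=\mathcal O^d$ and $\mathcal O$ is the ring of integers of a finite extension of $\Q_\ell$, and there is a $\Z_\ell$-subalgebra $R\subseteq A$ with the following properties.
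\begin{enumerate}
\item The closed derived subgroups $G_\Q'$ and $G_\Q''$ both have image $\SL_2(R)$.
\item $\rho(\ker\xi)\subseteq\GL_2(R)$.
\item If the $\Gal(\bar\F_\ell/\F_\ell)$-conjugates of the $\bar\rho_i$ include no twisted pair, then $\rho(G_\Q)\subseteq\GL_2(R)$.
\end{enumerate}
Consequently, if $\rho(\sigma_0)\in\GL_2(R)$ and $\alpha\in\Z_\ell$, then some $\sigma\in\sigma_0G''_\Q$ has $\tr\rho_i(\sigma)=\alpha$ for all $i$.
\end{theorem}
\begin{proof}
Choose $\mathcal O$ large, with uniformizer $\pi$, and let bars denote reduction modulo $\pi$. Let $G=\rho(G_\Q)$, and let $\tau\in G$ be the image of a Frobenius element at $2$. Write $x^+(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $x^-(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$.

\emph{Step 1: the image modulo $\pi$.} By Dickson's theorem we may assume that the projective image of $\bar\rho_i$ is $\PSL_2(k_i)$ or $\PGL_2(k_i)$ for a finite field $k_i$. The $i$th component of $\bar\tau$ is a scalar multiple of an element of $\GL_2(k_i)$, and has trace $3s_2\ne0$. So it lies in $\GL_2(k_i)$, and we may assume that $\bar\tau=s_2\diag(2,1)$.

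The last term $H$ of the derived series of $\bar G$ projects onto each $\SL_2(k_i)$. The groups $\PSL_2(k_i)$ are nonabelian and simple. By Goursat's lemma, the indices split into blocks such that the image of $H$ in $\prod\PSL_2(k_i)$ is a product over the blocks, and within a block the coordinates are linked to the first one by isomorphisms. Each isomorphism is a field automorphism followed by conjugation by some $y\in\PGL_2(k_i)$. Since $\bar\tau$ normalizes $H$, the element $y$ commutes with $\diag(2,1)$ in $\PGL_2(k_i)$. As $2\ne\pm1$, $y$ is diagonal, and a diagonal conjugation removes it.

So there is a subring $R_0\subseteq\bar A$, a product of fields with one factor for each block, such that $H$ and $\SL_2(R_0)$ agree up to scalars. Both groups are perfect, so $H=\SL_2(R_0)$. Each factor of $H$ permutes its Sylow $\ell$-subgroups $2$-transitively. Hence any element of $\bar G$ can be multiplied by an element of $H$ so as to normalize both $x^+(R_0)$ and $x^-(R_0)$, and then it is diagonal. Thus
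\begin{equation}\label{resid}
\bar G=D_0\cdot\SL_2(R_0),
\end{equation}
where $D_0$ is the group of diagonal elements of $\bar G$; its order is prime to $\ell$.

Lift the conjugations made so far. After a further conjugation by a matrix congruent to $1$, we have $\tau=s_2\diag(2,1)$. Then $G$ contains $\delta=\lim\tau^{\ell^n}=s_2\diag(\zeta,1)$, where $\zeta\in\Z_\ell$ is the root of unity congruent to $2$. Note that $\zeta,1,\zeta^{-1}$ are distinct modulo $\ell$.

\emph{Step 2: lifting.} Let $P'\lhd P$ be closed pro-$\ell$ subgroups of $G$ normalized by $\delta$. Let $y\in P/P'$ have order $\ell$, with $\delta y\delta^{-1}=y^{\zeta^e}$ for some $e\in\{1,0,-1\}$. We claim that $y$ has a lift to $P$ which is upper unipotent, diagonal, or lower unipotent, respectively.

Take a minimal closed $\delta$-stable subgroup of $P$ which maps onto $\langle y\rangle$. Its Frattini quotient is a finite sum of eigenlines for $\delta$, one of which maps onto $\langle y\rangle$. By minimality there is only that line, so the subgroup is procyclic. Since $\delta^{\ell-1}=1$, we obtain a lift $x$ with $\delta x\delta^{-1}=x^{\zeta^e}$. If $e=0$, then $x$ is diagonal. If $e=\pm1$, then in each component the eigenvalues of $x$ are permuted by raising to the power $\zeta$. They are principal units and $\zeta^2-1\in\Z_\ell^\times$, so they equal $1$. Thus $x=1+X$ with $X^2=0$ and $\delta X\delta^{-1}=\zeta^eX$. The claim follows.

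Define $\Z_\ell$-modules $B^\pm=\{b\in A:x^\pm(b)\in G\}$, and let $K_n$ be the kernel of reduction modulo $\pi^n$ in $G$. We record three consequences.
\begin{itemize}
\item[(a)] $B^\pm$ reduces onto $R_0$. This follows from \eqref{resid} and the claim, with $P$ the preimage of $x^\pm(R_0)$ and $P'=K_1$.
\item[(b)] Each element of $D_0$ lifts to a diagonal element of $G$. Indeed $\delta$ has order prime to $\ell$, so it fixes a point of any $\delta$-stable coset of the pro-$\ell$ group $K_1$.
\item[(c)] If $g=x^-(b')\,t\,x^+(b)\in G$ with $t$ diagonal, then all three factors lie in $G$.
\end{itemize}
To prove (c), first let $g\in K_1$. The group $K_n/K_{n+1}$ is central in $K_1/K_{n+1}$, and is the sum of its eigenspaces for $\zeta^{-1},1,\zeta$. By the claim and successive approximation, $g$ has a factorization of the given form with factors in $K_1$. Such a factorization is unique. For general $g$, the three factors of $\bar g$ lie in $\bar G$ by \eqref{resid}. By (a) and (b) we can write $g=x^-(b_1')\,t_1\,g_1\,x^+(b_1)$ with all factors in $G$, $t_1$ diagonal, and $g_1\in K_1$. Now factor $g_1$, and move its lower unipotent factor past $t_1$.

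\emph{Step 3: the ring $R$.} By (a), after conjugating by a diagonal matrix congruent to $1$ we may assume that $1\in B^+$. Let
\[
R=\{a\in A:aB^+\subseteq B^+,\ aB^-\subseteq B^-\}.
\]
Suppose that $b\in B^+$ and $b'\in B^-$, and that $1\pm bb'$ are both units. Applying (c) to $x^+(\pm b)x^-(b')$ shows that $\diag(1\pm bb',(1\pm bb')^{-1})\in G$. Conjugation by these matrices and their inverses gives $(1\pm bb')^2\in R$. Subtracting, we find that $bb'\in R$.

In a field with at least $5$ elements, every element is a sum of two elements different from $\pm1$. By (a), $B^\pm$ is therefore generated by elements $b$ for which $1+b$ and $1-b$ are units. Using $1\in B^+$ we get $B^-\subseteq R$. So $B^-$ is an ideal of $R$. It contains a unit of $A$, which is a unit of $R$ since $A$ is integral over $R$. Hence $B^-=R$. Using $1\in B^-$ we get $B^+=R$ in the same way.

As $R$ is a product of local rings, $x^+(R)$ and $x^-(R)$ generate $\SL_2(R)$. This group is perfect, because the commutator of $\diag(2,\frac12)$ and $x^+(b)$ is $x^+(3b)$. If $\diag(a,a')\in G$, then $a/a'\in R^\times$, so this matrix normalizes $\SL_2(R)$. By \eqref{resid}, (b), and (c), $G$ is generated by $\SL_2(R)$ and its diagonal elements. So $\SL_2(R)$ is normal in $G$ with abelian quotient. This proves (1).

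\emph{Step 4: scalars.} If $\diag(a,a')\in G$, then $aa'\in\Z_\ell^\times$. So $a^2\in R^\times$ and $\diag(a,a')\in a\GL_2(R)$. Hence each element of $G$ lies in a coset $a\GL_2(R)$ with $a^2\in R^\times$, and we get a homomorphism $G_\Q\to A^\times/R^\times$ whose image is killed by $2$. Inertia away from $\ell$ has pro-$\ell$ image in $G$, so this homomorphism is unramified outside $\ell$. It therefore factors through $\xi$, which proves (2).

Suppose that it takes a nontrivial value $aR^\times$. An element congruent to $1$ whose square lies in $R$ itself lies in $R$, by the binomial series. Hence $\bar a\notin R_0$. The number of homomorphisms from a finite reduced $\F_\ell$-algebra to $\bar\F_\ell$ is its dimension. So there are homomorphisms $\phi,\phi':\bar A\to\bar\F_\ell$ which agree on $R_0$ and differ on $R_0[\bar a]$. Then $\phi'(\bar a)=-\phi(\bar a)$, and $\phi'\circ\bar\rho=(\phi\circ\bar\rho)\otimes\xi$. Each of $\phi\circ\bar\rho$ and $\phi'\circ\bar\rho$ is a Galois conjugate of some $\bar\rho_i$. This proves (3).

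Finally, if $\rho(\sigma_0)\in\GL_2(R)$, then $\rho(\sigma_0)\SL_2(R)$ contains $\left(\begin{smallmatrix}\alpha&-\chi(\sigma_0)\\1&0\end{smallmatrix}\right)$.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{criterion}}
By \eqref{tQ}, a congruence $F_j|t_Q\equiv\alpha F_j\pmod{\ell^m}$ implies that
\begin{equation}\label{eigen}
p_r\pf{Q^2N+r}{24}\equiv\gamma_Q\left(\alpha-\epsilon_Q\pf NQ\right)p_r\pf{N+r}{24}\pmod{\ell^m}
\end{equation}
whenever $\ell^j\mid N$ and $Q\nmid N$.

\begin{proposition}\label{exist}
Let $M=\prod\ell^{m_\ell}$ and $L=\prod\ell^{j_\ell}$ have the same prime factors $\ell\ge5$, with $\ell^{j_\ell}>r$. Let $B$ be a multiple of $24M$, and let $u$ be prime to $B$. For each $\ell\mid M$, suppose that every member of $\Sigma_{j_\ell,m_\ell}$ is large, and that either $\pf u\ell=1$ or $\Sigma_{j_\ell,m_\ell}$ contains no twisted pair. Then for all $c$ and $\epsilon$, \eqref{rel} holds for a positive density set of primes $Q\equiv u\pmod B$.
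\end{proposition}
\begin{proof}
For $Q\equiv u\pmod B$, the quantities $\epsilon_Q$, $\pf LQ$, and $\gamma_Q\bmod M$ depend only on $u$. Choose an integer
\[
\alpha\equiv c\gamma_Q^{-1}+\epsilon\,\epsilon_Q\pf LQ\pmod M .
\]
For each $\ell\mid M$, Proposition~\ref{control}(1) and Lemma~\ref{transfer} give a set $\cR_\ell$ and an integer $m'_\ell$ attached to $F_{j_\ell}$ modulo $\ell^{m_\ell}$. We may ignore those $\ell$ for which $\cR_\ell$ is empty. For the others, let $R_\ell$ be the ring given by Theorem~\ref{technical}.

The finite simple quotients of $\SL_2(R_\ell)$ are groups $\PSL_2(\F_{\ell^a})$. For different $\ell$ these have different orders. By Goursat's lemma, $G'_\Q$ maps onto $\prod_\ell\SL_2(R_\ell)$.

Take $\sigma_0\in G_\Q$ which raises $B$th roots of unity to the power $u$. By Theorem~\ref{technical}(2) and (3), its image lies in $\GL_2(R_\ell)$ for every $\ell$. Hence some $\sigma\in\sigma_0G'_\Q$ has trace $\alpha$ in every member of every $\cR_\ell$. By the Chebotarev density theorem, there is a positive density set of primes $Q\equiv u\pmod B$ with $\tr\rho(\Frob_Q)\equiv\alpha\pmod{\ell^{m'_\ell}}$ for all $\ell$ and all $\rho\in\cR_\ell$. For these $Q$, Lemma~\ref{transfer}(2) and \eqref{eigen} with $N=Ln$ give \eqref{rel} modulo each $\ell^{m_\ell}$.
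\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ordinary}]
Pass to a reduced subclass whose modulus is divisible by $24M$. Then combine Propositions \ref{admissible} and \ref{exist}, with $j_\ell=m_\ell+\lfloor\log_\ell r\rfloor$.
\end{proof}

For Theorem~\ref{criterion} we must recover an eigenvalue from a congruence. Results like the next lemma are due to Bruinier \cite{Bru} and Bruinier and Ono \cite{BO}. We need a version valid for $Q\equiv1\pmod\ell$, so we give a proof. It follows the method of \cite{Radu} and \cite{ABR}.

\begin{lemma}\label{vanish}
Let $b$ be odd, $f=\sum a(n)q^{n/24}\in S_{\lambda+1/2}(\nu^b)$, $Q\nmid6\ell$, and $\delta\in\{\pm1\}$. Suppose that $a(n)\equiv0\pmod{\ell^m}$ whenever $\pf{-1}Q^\lambda\pf{12n}Q=\delta$. Then
\[
f|T_{Q^2}\equiv-\delta Q^{\lambda-1}(Q+1)f\pmod{\ell^m}.
\]
\end{lemma}
\begin{proof}
We may assume that $f$ has integer coefficients and that $b\equiv2\lambda+1\pmod4$. Put $w=\lambda+\frac12$. Fix $\beta$ with $\pf{-1}Q^\lambda\pf{12\beta}Q=\delta$. Let $x$ run over multiples of $24$ which represent the classes modulo $Q$, with $x=0$ included. Then
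\[
h(z):=\sum_xe\pf{-\beta x}{24Q}f\left(z+\frac xQ\right)=Q\sum_{n\equiv\beta\,(Q)}a(n)q^{n/24}\equiv0\pmod{\ell^m}.
\]
The product of $h(24z)$ with an odd power of $\eta(24z)$ is a form of integral weight on $\Gamma_1(576Q^2)$. This level is prime to $\ell$. By the $q$-expansion principle \cite[VII, Cor. 3.12]{DR}, the expansion of $z^{-w}h(-1/(Q^2z))$ is also divisible by $\ell^m$, in $\bar\Z[1/6Q]$.

For $x\ne0$, choose a multiple $x'$ of $24$ with $xx'\equiv1\pmod Q$. The formula for $\nu$ in \cite[\S4.1]{Knopp} gives $\nu\left(\begin{smallmatrix}x&*\\Q&x'\end{smallmatrix}\right)=\pf xQe(-Q/8)$. Therefore
\[
f\left(\frac xQ-\frac1{Q^2z}\right)=\pf xQe\pf{-bQ}8(Qz)^wf\left(z-\frac{x'}Q\right).
\]
Also $f(-1/(Q^2z))=e(-b/8)(Q^2z)^wf(Q^2z)$. It follows that
\begin{equation}\label{cusp}
e\pf{b(Q-1)}8Q^wf(Q^2z)+\sum_nS(n)a(n)q^{n/24}\equiv0\pmod{\ell^m},
\end{equation}
where $S(n)=\sum_{x\ne0}\pf xQe\pf{-\beta x-nx'}{24Q}$.

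Let $\iota=1$ or $i$ according as $Q\equiv1$ or $3\pmod4$. For $Q\mid n$, the sum $S(n)$ is the Gauss sum $\pf{-24\beta}Q\iota\sqrt Q$. Moreover $e\pf{b(Q-1)}8=\pf2Q\iota^{-b}$ and $\iota^{-b-1}=\pf{-1}Q^{\lambda+1}$. The coefficients of \eqref{cusp} with index divisible by $Q$ now give, modulo $\ell^m$,
\[
a(n)\equiv0\quad\text{if }Q\,\|\,n,\qquad\qquad a(Q^2n)\equiv-\delta Q^\lambda a(n)\quad\text{for all }n.
\]
Insert these and the hypothesis in \eqref{hecke}. The first term is $-\delta Q^\lambda a(n)$. In each of the cases $Q\nmid n$, $Q\,\|\,n$, and $Q^2\mid n$, the other two terms add up to $-\delta Q^{\lambda-1}a(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Proposition~\ref{exist} shows that (2) implies (3). Taking $c=0$, $\epsilon=1$, and the class $1$ modulo $24\ell$ shows that (3) implies (1).

Assume (1). By Proposition~\ref{control}(1), $F_j|(t_Q-1)$ is congruent modulo $\ell^m$ to a cusp form whose weight satisfies \eqref{weight}. By \eqref{tQ}, its $n$th coefficient vanishes modulo $\ell^m$ when $\pf{\ell^jn}Q=\epsilon_Q$. This is the hypothesis of Lemma~\ref{vanish} with $\delta=\chi^{(r)}(Q)$. By \eqref{compare},
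\[
F_j|(t_Q-1)(t_Q+Q+1)\equiv0\pmod{\ell^m}.
\]
So for every $\bar\rho\in\Sigma_{j,m}$, the matrix $\bar\rho(\Frob_Q)$ has determinant $1$ and trace $1$ or $-2$. Its order is $6$, $2$, or $2\ell$, and in particular is even. Since $\Frob_Q\in\ker\omega$, Proposition~\ref{images} shows that $\bar\rho$ is large.
\end{proof}

\section{The case when $r<\ell-4$}
In this range $k=\ell-r-2$, and by \cite[Prop. 3.1]{Dicks} the series $F_1$ is congruent modulo $\ell$ to an element of $S_{(k+1)/2}(\nu^{-r\ell})$. So every member of $\Sigma_{1,1}$ has shape $0$. By Lemma~\ref{shapes}, the only possible reducible member is
\[
\bar\rho_0=\omega^{\frac{r+3}2}\oplus\omega^{-\frac{r+1}2},
\]
and it can occur only if $\ell\mid D_{r,0}$. A twisted pair can occur only if $\ell\equiv\pm1\pmod8$ and $\ell\in\{2r+5,2r+7\}$. Note that $2r+7\equiv1\pmod4$.

\begin{proof}[Proof of Theorem~\ref{range}]
Part (1) follows from these observations and Proposition~\ref{images}.

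For (2), the space $S_{15/2}(\nu^{15})$ is spanned by $\eta^{15}$, so $F_1\equiv p_{27}(28)\,\eta^{15}\pmod{43}$. We have $\eta^{-27}\equiv\eta^{16}(z)/\eta(43z)$. Thus $p_{27}(28)$ is congruent to the coefficient of $q^{28}$ in $\prod(1-q^n)^{16}$, which is $7640\equiv29\pmod{43}$. So $\Sigma_{1,1}$ is not empty. The only newform of weight $14$ and level $2$ which satisfies \eqref{signs} is
\[
g=q-64q^2-1836q^3+\cdots.
\]
Let $\mathcal E=-\frac1{24}+\sum\sigma_{13}(n)q^n$. Modulo $43$ we have $2^7\equiv-1$ and $3^{13}\equiv12$, so
\[
\mathcal E(z)+2^7\mathcal E(2z)\equiv q-64q^2+13q^3+\cdots .
\]
This agrees with $g$ through $q^3$. The Sturm bound is $7/2$, so the two forms are congruent. Hence $\bar\rho_g$ is reducible, and condition (2) of Theorem~\ref{criterion} fails.

For (3), we first find $\sigma_0\in G_\Q$ and $\alpha\in\{\pm1\}$ with two properties: every member of $\Sigma_{1,1}$ which is not large has trace $\alpha$ at $\sigma_0$; and $\xi(\sigma_0)=1$ if there is a twisted pair.

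Suppose that there is no twisted pair, or that $\ell\equiv1\pmod8$. Then there is no dihedral member. As in \cite[\S4]{AAT}, take $\omega(\sigma_0)=-2$. If $\bar\rho_0$ occurs, it has eigenvalues $s_2$ and $2s_2$ where $\omega=2$. Its two exponents have opposite parity, so its trace at $\sigma_0$ is $\pm1$; let $\alpha$ be this trace. If $\bar\rho_0$ does not occur, let $\alpha=1$.

In the remaining case, $\ell=2r+5\equiv7\pmod8$. The Hilbert class field of $K=\Q(\sqrt{-\ell})$ meets $\Q(\zeta_\ell)$ only in $K$. So we can take $\sigma_0$ trivial on this class field with $\omega(\sigma_0)=\frac14$. Since $\pf2\ell=1$, we have $\omega^{(\ell+1)/4}(\sigma_0)=\frac12$. Also $\frac{r+3}2=\frac{\ell+1}4$. Thus $\bar\rho_0$ and all dihedral members send $\sigma_0$ to the scalar $\frac12$, and we let $\alpha=1$.

Now take $\cR$ from Lemma~\ref{transfer}, and apply Theorem~\ref{technical} to those of its members whose reduction is large. The other reductions are trivial on $G''_\Q$. We obtain $\sigma$ such that every member of $\Sigma_{1,1}$ has characteristic polynomial $X^2-\alpha X+\omega(\sigma_0)$ at $\sigma$. Its roots lie in $\F_\ell$. Let $\tilde\alpha\in\Z_\ell$ be the sum of their Teichm\"uller lifts. Then $\tilde\alpha\equiv\alpha\pmod\ell$, and $\tr\rho(\sigma^{\ell^n})\to\tilde\alpha$ for every $\rho\in\cR$. By Chebotarev's theorem and Lemma~\ref{transfer}(2), we have $F_1|t_Q\equiv\alpha F_1\pmod\ell$ for a positive density set of primes $Q$. The right side of \eqref{eigen} then vanishes when $\pf NQ=\alpha\epsilon_Q$.
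\end{proof}

\begin{remark}
The proof of (2) shows that $\eta^{16}|U\equiv29\,\eta^{16}\pmod{43}$. For $r=43^j-16$ it follows that $F_j\equiv29^j\eta^{15}\pmod{43}$. So the conditions of Theorem~\ref{criterion} fail for infinitely many $r$.
\end{remark}

\begin{remark}
At an inadmissible prime, a multiplier can be missing even when $Q$ is unrestricted. Let $r=39$ and $\ell=17$. Since $\eta^{12}(2z)$ is a newform with $17$th coefficient $594$, we have $F_1\equiv(\eta^{12}|U)/\eta^3\equiv-\eta^9\pmod{17}$. The Shimura lifts of $\eta^9$ are multiples of $\eta^8(z)\eta^8(2z)$. As above, Sturm's bound shows that its $Q$th coefficient is $1+Q^7$ modulo $17$. By \eqref{hecke}, for $Q\ge5$ and $Q\nmid n$ the coefficients of $F_1$ satisfy
\[
a(Q^2n)\equiv\pm\big(1+Q^3(Q^4\pm1)\big)a(n)\pmod{17}.
\]
Now $Q^3(Q^4\pm1)$ is always a square modulo $17$, while $3$ and $-5$ are not. So \eqref{rel} with $L=M=17$ and $c=4$ holds only for those $n$ at which both sides vanish.
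\end{remark}

\end{document}
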